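\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\la}{\lambda}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathscr P_n}
\newcommand{\HH}{\mathcal H_{(D_n,A_{n-1})}}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\sH}{\widetilde{\mathscr H}}
\newcommand{\Arc}{\operatorname{Arc}}
\newcommand{\un}{\underline}
\newcommand{\one}{\mathsf 1}
\newcommand{\spot}{\mathsf{spot}}
\newcommand{\fork}{\mathsf{fork}}
\newcommand{\braid}{\mathsf{braid}}
\newcommand{\barb}{\mathsf{bar}}
\newcommand{\gap}{\mathsf{gap}}

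\begin{document}

\title[The isotropic Hecke category via localisation]
{The Ext-quiver presentation for the isotropic Hecke category
via localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mills' presentation of the anti-spherical Hecke
category of type $(D_n,A_{n-1})$ by quiver and relations. The proof works over
any commutative ring.
\end{abstract}

\maketitle

\section{Introduction}

The parabolic Kazhdan--Lusztig polynomials of the classical and isotropic
Grassmannians are computed by oriented cup diagrams \cite{BS11,CD11,LS13}. The
same diagrams determine the multiplication in the associated anti-spherical
Hecke categories. Bowman, De~Visscher, Hazi and Stroppel proved this in type $A$
\cite{BDHS23}, and Mills proved it for the basic algebra $\HH$ of the isotropic
case \cite{Mil26a}. Mills then used his presentation to identify $\HH$ with the
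type $D$ arc algebra of Ehrig and Stroppel \cite{ES16,Mil26b}. Related quiver
descriptions are due to Braden for perverse sheaves \cite{Bra02}, and to
Barmeier--Wang and Grimont for the arc algebras of types $A$ and $D$
\cite{BW22,Gri26}.

In this paper we reprove Mills' theorem, with the same generators and the same
signs. In \cite{Mil26a} the ground ring is an integral domain containing a
square root of $-1$. We do not need this hypothesis.

\begin{thmA}
Let $\Bbbk$ be a commutative ring. The $\Bbbk$-algebra $\HH$ is generated by its
light leaves of degrees $0$ and $1$, and \eqref{R1}--\eqref{R5} are defining
relations. In particular, it is quadratic. Over a field, the underlying quiver
is the Ext-quiver.
\end{thmA}

The only earlier proof that we know is the one in \cite{Mil26a}. It develops a
calculus for multiplying Soergel graphs on tableaux. The self-dual and adjacency
relations are checked for small cups and then extended by induction, in a number
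of cases, using the contraction isomorphisms between Hecke categories of
different ranks from \cite{BDHN25}. Those isomorphisms are the source of the
square root of $-1$.

Our proof uses neither the tableau calculus nor contraction. We set the leftmost
barbell equal to a parameter $z$, rather than to zero, and localise. A morphism
between reduced words then becomes an integer-valued function on weights, and
composition becomes pointwise multiplication. We regard a cup $p$ as a root, and
write $x_p$ for pairing with this root and $b(p)$ for its breadth. All the signs
in the presentation come from one formula.

\begin{thmB}
Let $p$ be a cup of $\mu$ and let $\la=\mu-p$. On the weights which orient both
$\un\mu$ and $\un\la$, the generators $D^\la_\mu$ and $D^\mu_\la$ localise to
the functions $x_p^{\,b(p)-1}$ and $(-x_p)^{b(p)}$. They vanish on all other
weights.
\end{thmB}

The self-dual relation is then a telescoping sum. Each of the other quadratic
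relations is either checked at a single weight or says that two functions have
disjoint supports.

The one theorem about Hecke categories that we quote is that double leaves span
\cite{EW16,LW22}. This holds for all Coxeter systems and is also an input to
\cite{Mil26a}. Several of our tools are borrowed, although we prove what we need
of them. Localisation is due to Elias--Williamson and Libedinsky--Williamson
\cite{EW16,LW22}, and is used for explicit computation in \cite{GJW22}. Closing
up rays by adding vertices is a device from \cite{BS11}, and orthogonal sets of
roots were used in this context by Enright and Shelton \cite{EnS87}. Our
contribution is Theorem~B and the deduction of Theorem~A from it.

\subsection{Structure of this paper}
Sections \ref{S2} and \ref{S3} describe cup diagrams in terms of roots and
record the effect of flipping a cup. Section \ref{S4} defines the Hecke category
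and its deformation. Section \ref{S5} constructs the generators and ends with
the precise form of Theorem~A. We prove Theorem~B in Section \ref{S6} and
Theorem~A in Section \ref{S7}.

\section{Type $D$ Kazhdan--Lusztig combinatorics}\label{S2}

\subsection{Cosets, weights and roots}
Fix $n\geq2$ and let $e_1,e_2,\dots$ be orthonormal vectors. The group
$W=W(D_n)$ is generated by the set $S=\{s_0,\dots,s_{n-1}\}$ of reflections in
the simple roots
\[
\alpha_{s_0}=e_2+e_1,\qquad \alpha_{s_j}=e_{j+1}-e_j\quad(1\leq j<n).
\]
Let $P$ be the subgroup generated by $s_1,\dots,s_{n-1}$.

A \textsf{weight} is a labelling of the vertices $1,\dots,n$ by $\wedge$ and
$\vee$, with an even number of $\wedge$'s. We write $\PP$ for the set of weights
and $\emptyset$ for the weight $\vee\cdots\vee$. We extend every weight by
labelling all the vertices $j>n$ with $\wedge$, and read it as a sequence of
coordinates via $\wedge=\frac12$ and $\vee=-\frac12$. A root $q=e_r\pm e_l$ then
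gives a function on $\PP$,
\[
x_q(\gamma)=\langle\gamma,q\rangle\in\{0,1,-1\}.
\]
For $\sigma\in S$ we abbreviate $x_{\alpha_\sigma}$ to $x_\sigma$, so that
$\sigma\gamma=\gamma-x_\sigma(\gamma)\alpha_\sigma$.

The map $w\mapsto w^{-1}\emptyset$ identifies the minimal length representatives
of $P\backslash W$ with $\PP$, so weights have lengths and reduced words. The
weight $\sigma\gamma$ is longer than, equal to, or shorter than $\gamma$
according as $x_\sigma(\gamma)$ is $-1$, $0$ or $1$. Any two reduced words for a
weight differ by interchanges of commuting letters \cite{Ste96}. We order $\PP$
totally, writing $\la<\mu$ if the last non-zero coordinate of $\mu-\la$ is
positive.

\subsection{Oriented cup diagrams}
Let $\mu\in\PP$. Read $\vee$ and $\wedge$ as opening and closing brackets, and
join matching brackets by \textsf{undecorated arcs}. Then join the remaining
$\wedge$'s in consecutive pairs, starting from the left, by \textsf{decorated
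arcs}. The result, $\Arc(\mu)$, is the unique non-crossing pairing of all the
vertices such that
\begin{equation}\label{char}
\begin{gathered}
\text{every right end is labelled $\wedge$, and}\\
\text{no arc whose left end is labelled $\wedge$ lies inside another arc.}
\end{gathered}
\end{equation}
A \textsf{cup} is an arc whose right end is at most $n$, and $\un\mu$ denotes
the set of cups. These are the cups of the usual decorated cup diagram, whose
rays are the arcs with exactly one end in $\{1,\dots,n\}$.

We identify an arc with ends $l<r$ with the root $e_r-e_l$ if it is undecorated,
and with $e_r+e_l$ if it is decorated. Reversing both labels of a cup $p$ then
produces the weight $\mu-p$. The \textsf{breadth} of an arc is
$b(q)=\frac12(\operatorname{ht}(q)+1)$, where $\operatorname{ht}$ is linear and
$\operatorname{ht}(e_j)=j-1$. This agrees with \cite{Mil26a}, where vertex $j$
is drawn at $j-\frac12$.

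A weight $\gamma$ \textsf{orients} $\un\mu$ if $x_q(\gamma)\neq0$ for all
$q\in\Arc(\mu)$. Let $O(\mu)$ be the set of such weights. For $\gamma\in O(\mu)$
we have
\begin{equation}\label{expand}
\gamma=\tfrac12\sum_{q\in\Arc(\mu)}x_q(\gamma)\,q .
\end{equation}
We say that $\gamma$ \textsf{flips} $q$ if $x_q(\gamma)=-1$, that is, if
$\gamma$ has $\vee$ at the right end of $q$. Any set of cups can be flipped, and
no other arc can. Thus $O(\mu)$ is a cube with coordinates $x_q=\pm1$ for
$q\in\un\mu$, and $x_q=1$ on $O(\mu)$ for every other arc $q$ of $\mu$. The
largest element of $O(\mu)$ is $\mu$. The \textsf{degree} $\deg(\un\mu\gamma)$
is the number of cups flipped by $\gamma$.

\section{Oriented cup combinatorics}\label{S3}

Let $p,q\in\Arc(\mu)$. The arc $q$ \textsf{covers} $p$ if $p$ lies inside $q$.
It \textsf{doubly covers} $p$ if it is decorated and lies entirely to the right
of $p$. In either case we say that $q$ is \textsf{above} $p$. List the arcs
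above $p$ by increasing right end. First come the arcs covering $p$, from the
inside out, and then the infinitely many decorated arcs to the right of $p$. We
call the first arc in the list the \textsf{parent} $p^+$ of $p$. The whole list
is then $p^+,p^{++},\dots$.

The next lemma is a uniform version of \cite[Lemmas 3.8--3.10]{Mil26a}.

\begin{lem}\label{flip}
Let $p\in\un\mu$ and $\la=\mu-p$. Let $f_1,f_2,f_3,f_4$ be the vectors $e_j$ at
the four ends of $p$ and $p^+$, from left to right. Define $p^1$ and $p^2$ by
the following table, in which $\varepsilon=\pm1$.
\[
\begin{array}{ll|cc|cc}
 & & p&p^+&p^1&p^2\\ \hline
\mathrm{(I)}&p^+\text{ covers }p
 &f_3-f_2&f_4+\varepsilon f_1&f_2+\varepsilon f_1&f_4-f_3\\
\mathrm{(II)}&p^+\text{ doubly covers }p
 &f_2+\varepsilon f_1&f_4+f_3&f_3-f_2&f_4-\varepsilon f_1
\end{array}
\]
\begin{enumerate}
\item[(a)] We have $p^+=p+p^1+p^2$, and hence $b(p^+)=b(p)+b(p^1)+b(p^2)-1$.
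\item[(b)] $\Arc(\la)$ is obtained from $\Arc(\mu)$ by replacing $p,p^+$ with
$p^1,p^2$.
\item[(c)] In $\Arc(\la)$, the arcs above $p^2$ are the arcs above $p^+$ in
$\Arc(\mu)$. The arcs above $p^1$ are the same ones, together with $p^2$ in case
$\mathrm{(II)}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is read off from the table. By \eqref{char} and the choice of $p^+$,
each of the three gaps between the four vertices is a union of undecorated arcs.
The pairing in (b) is therefore non-crossing. On the four vertices $\la$ equals
$\frac12(p^+-p)=\frac12(p^1+p^2)$, so the new arcs have the correct labels. A
new arc is decorated only if $p^+$ is, and then no arc encloses it. The other
decorated arcs lie outside the gaps and remain uncovered. So \eqref{char} holds,
proving (b).

An arc common to $\mu$ and $\la$ is above any given one of $p^+,p^1,p^2$ exactly
when it encloses all four vertices, or is decorated and lies to the right of all
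four. Also $p^2$ is above $p^1$ exactly in case (II), and $p^1$ is never above
$p^2$. This proves (c).
\end{proof}

\begin{defn}\label{adj}
Two distinct cups of $\mu$ \textsf{commute} if neither is the parent of the
other. Each then survives the flip of the other. The cups of $\mu-p$
\textsf{adjacent} to $p$ are those of $p^1,p^2$ which are cups. For such a cup
$t$, we write $\langle p\cup t\rangle_\mu$ for the cup of $\mu$, other than $p$,
with the same left end or the same right end as $t$. By the table, it exists if
and only if $p^+$ is a cup and either (I) holds or $t=p^2$. It then equals
$p^+$.
\end{defn}

These are the notions of \cite[Section 3]{Mil26a}, expressed in terms of
parents.

\begin{lem}\label{common}
With the notation of Lemma \ref{flip}, we have
\begin{align*}
x_{p^1}=x_{p^2}&=\tfrac12(x_{p^+}-x_p)&&\text{on }O(\mu),\\
x_{p^+}=-x_p&=\tfrac12(x_{p^1}+x_{p^2})&&\text{on }O(\la).
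\end{align*}
In each of the two cubes, $O(\mu)\cap O(\la)$ is the set on which the displayed
function is non-zero. In particular, it is exactly half of $O(\mu)$.
\end{lem}

\begin{proof}
The table gives $\langle p,p^j\rangle=-1$ and $\langle p^+,p^j\rangle=1$ for
$j=1,2$, so the formulas follow from \eqref{expand}. The rest follows from Lemma
\ref{flip}(b).
\end{proof}

\begin{lem}\label{unique}
If $\mu\neq\nu$, then at most one $\gamma\in O(\mu)\cap O(\nu)$ satisfies
$\deg(\un\mu\gamma)+\deg(\un\nu\gamma)=2$.
\end{lem}

\begin{proof}
Suppose that $\gamma\neq\gamma'$ both do, and let $C$ be the set of vertices at
which they differ. In each of the two diagrams, $C$ is a union of $|C|/2$ cups.
Each of these is flipped by exactly one of $\gamma,\gamma'$, and every other cup
is flipped by both or by neither. Hence $|C|\leq 2+2$. If $|C|=2$, then the two
total degrees differ by $2$. So $C=\{v_1<v_2<v_3<v_4\}$, and no cup outside $C$
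is flipped.

If the two diagrams paired $C$ in the same way, then $\gamma$ would flip the
same pairs in both, giving $\mu=\nu$. So one diagram contains
$(v_1,v_2),(v_3,v_4)$ and the other contains $(v_2,v_3),(v_1,v_4)$. One of
$\gamma,\gamma'$ has $\vee$ at $v_4$ and flips the two cups ending there. It
also has $\vee$ at $v_2$ or $v_3$, because the covered cup $(v_2,v_3)$ is
undecorated. So it flips a third cup, a contradiction.
\end{proof}

\section{The diagrammatic Hecke category}\label{S4}

\textsf{Soergel graphs} are built, up to isotopy, from strands $\one_\sigma$
coloured by $\sigma\in S$, the generators
\[
\spot^\emptyset_\sigma,\qquad \fork^\sigma_{\sigma\sigma},\qquad
\braid^{\tau\sigma}_{\sigma\tau}\quad(\sigma\neq\tau\text{ commuting})
\]
of degrees $1,-1,0$, and their duals. Superscripts and subscripts record the
northern and southern words, and the duality $*$ interchanges them. We write
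$D\otimes D'$ for horizontal concatenation. The product $DD'$ places $D$ above
$D'$, and is zero if the words do not match. Put
$\barb(\sigma)=\spot^\emptyset_\sigma\spot^\sigma_\emptyset$ and
$\gap(\sigma)=\spot^\sigma_\emptyset\spot^\emptyset_\sigma$.

\begin{defn}\label{hecke}
Let $z$ have degree $2$. The $\ZZ[z]$-algebra $\sH$ is spanned by Soergel
graphs, modulo the following local relations and their reflections. For each
$\sigma\in S$,
\begin{gather}
\begin{gathered}
(\spot^\emptyset_\sigma\otimes\one_\sigma)\fork^{\sigma\sigma}_\sigma
 =\one_\sigma,\qquad
\fork^\sigma_{\sigma\sigma}\fork^{\sigma\sigma}_\sigma=0,\\
(\one_\sigma\otimes\fork^\sigma_{\sigma\sigma})
(\fork^{\sigma\sigma}_\sigma\otimes\one_\sigma)
 =\fork^{\sigma\sigma}_\sigma\fork^\sigma_{\sigma\sigma},
\end{gathered}\label{H1}\\
\barb(\sigma)\otimes\one_\sigma+\one_\sigma\otimes\barb(\sigma)
 =2\,\gap(\sigma).\label{H2}
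\end{gather}
For non-commuting $\sigma,\tau\in S$,
\begin{gather}
\barb(\tau)\otimes\one_\sigma-\one_\sigma\otimes\barb(\tau)
 =\one_\sigma\otimes\barb(\sigma)-\gap(\sigma),\label{H3}\\
\one_{\sigma\tau\sigma}
 =-(\one_\sigma\otimes\spot^\tau_\emptyset\otimes\one_\sigma)\,
 \fork^{\sigma\sigma}_\sigma\fork^\sigma_{\sigma\sigma}\,
 (\one_\sigma\otimes\spot^\emptyset_\tau\otimes\one_\sigma).\label{H4}
\end{gather}
The \textsf{commutation relations} say that spots, forks and braids slide
through a strand of a colour which commutes with theirs. Finally, for every
graph $D$, we impose the non-local relations
\begin{equation}\label{H5}
\one_\sigma\otimes D=0\quad(\sigma\neq s_0),\qquad \barb(s_0)\otimes D=zD.
\end{equation}
\end{defn}

Fix a reduced word for each $\mu\in\PP$, for instance the one used in
\cite{Mil26a}, and let $\one_\mu$ be its identity graph. For a commutative ring
$\Bbbk$, on which $z$ acts as zero, put
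\[
\tH=\bigoplus_{\mu,\nu\in\PP}\one_\mu\sH\one_\nu,
\qquad \HH=\Bbbk\otimes_{\ZZ[z]}\tH .
\]
At $z=0$ our relations are those of \cite[Section 4]{Mil26a}, so $\HH$ is the
algebra studied there.

\section{Generators}\label{S5}

\subsection{Paths}
A \textsf{path} along a word $\sigma_1\cdots\sigma_m$ is a sequence of weights
$(\gamma_0,\dots,\gamma_m)$ such that
\[
\gamma_0=\emptyset,\qquad x_{\sigma_k}(\gamma_{k-1})\neq0,\qquad
\gamma_k\in\{\gamma_{k-1},\sigma_k\gamma_{k-1}\}\qquad(1\leq k\leq m).
\]
Paths are the anti-spherical subexpressions of \cite{LW22}. The $k$th step is
\textsf{stationary} if $\gamma_k=\gamma_{k-1}$. Its \textsf{entry} and
\textsf{exit signs} are
\[
\epsilon^-_k=-x_{\sigma_k}(\gamma_{k-1}),\qquad
\epsilon^+_k=x_{\sigma_k}(\gamma_k).
\]
In the tilings of \cite{BDF25,Mil26a}, these signs are the orientations of the
two strands in the $k$th tile. The next lemma contains all that we need of that
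picture.

\begin{lem}\label{paths}
Let $\sigma_1\cdots\sigma_m$ be a reduced word for $\mu$. Taking endpoints is a
bijection from the paths along this word to $O(\mu)$. As a function on $O(\mu)$,
each $\epsilon_k^\pm$ is either the constant $1$ or a coordinate $x_q$ with
$q\in\un\mu$. The coordinate $x_q$ occurs $b(q)-1$ times as an entry sign and
$b(q)$ times as an exit sign.
\end{lem}

\begin{proof}
We use induction on $m$. If $m=0$, then $\mu=\emptyset$ has no cups. Otherwise
$x_{\sigma_m}(\mu)=1$, so $p=\alpha_{\sigma_m}$ is a cup of $\mu$ of breadth
$1$, and $\sigma_1\cdots\sigma_{m-1}$ is a reduced word for $\la=\mu-p$. By
induction, a path amounts to a weight $\gamma'\in O(\la)$ with
$x_p(\gamma')\neq0$, followed by $\gamma\in\{\gamma',\sigma_m\gamma'\}$. By
Lemma \ref{common}, these $\gamma'$ form the half of $O(\mu)$ on which
$x_p=-x_{p^+}$. The reflection $\sigma_m$ negates the coordinate $x_p$ of
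$O(\mu)$ and fixes the others. So each $\gamma\in O(\mu)$ arises exactly once.

We have $x_q(\gamma')=x_q(\gamma)$ for the arcs $q$ common to $\la$ and $\mu$,
and Lemma \ref{common} gives
\[
x_{p^1}(\gamma')=x_{p^2}(\gamma')=\epsilon^-_m=x_{p^+}(\gamma),
\qquad \epsilon_m^+=x_p(\gamma).
\]
Thus the counts for the common cups are unchanged, and $x_p$ occurs once, as an
exit sign. If $p^+$ is not a cup, then $x_{p^+}=1$. If it is a cup, then so are
$p^1$ and $p^2$, and $b(p^+)=b(p^1)+b(p^2)$. So $x_{p^+}$ occurs $b(p^+)$ times
as an exit sign and $(b(p^1)-1)+(b(p^2)-1)+1=b(p^+)-1$ times as an entry sign.
\end{proof}

\subsection{Light leaves}
Let $\la\in O(\mu)$, and let $(\la_0,\dots,\la_m)$ be the path to $\la$ along
the fixed word $\sigma_1\cdots\sigma_m$ for $\mu$. Starting from the empty graph
$D_0$, we construct graphs $D_k$ whose southern word is
$\sigma_1\cdots\sigma_k$ and whose northern word is a reduced word for $\la_k$.
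To obtain $D_k$, form $D_{k-1}\otimes\one_{\sigma_k}$ and do the following, in
order.
\begin{itemize}
\item If $\epsilon^-_k(\la)=-1$, use braids to make the northern word of
$D_{k-1}$ end in $\sigma_k$, and join the last two strands with a fork.
\item If $\epsilon^+_k(\la)=-1$, end the last strand in a spot.
\end{itemize}
The four possibilities are the usual operators
$\mathsf U^1,\mathsf U^0,\mathsf D^0,\mathsf D^1$. The \textsf{light leaf}
$D^\la_\mu$ is $D_m$ followed by braids leading to the fixed word for $\la$, and
we put $D^\mu_\la=(D^\la_\mu)^*$. These are the elements so denoted in
\cite[Section 5]{Mil26a}. We have $D^\mu_\mu=\one_\mu$. By Lemma \ref{paths},
each flipped cup $q$ contributes $b(q)$ spots and $b(q)-1$ forks, so $D^\la_\mu$
has degree $\deg(\un\mu\la)$.

\begin{thm}[Libedinsky--Williamson]\label{span}
The elements $D^\mu_\la D^\la_\nu$ with $\la\in O(\mu)\cap O(\nu)$ span
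$\one_\mu\tH\one_\nu$ over $\ZZ[z]$.
\end{thm}

This is the spanning half of \cite[Theorem 5.3]{LW22}, which says that the
double leaves attached to pairs of paths with a common endpoint form a basis of
the anti-spherical category. We apply it to the root lattice over $\ZZ$, for
which the coefficient ring is
$\ZZ[\alpha_\sigma:\sigma\in S]/(\alpha_\sigma:\sigma\neq s_0)=\ZZ[z]$. Here the
simple roots are independent, the parabolic property holds, and for $n\geq3$ the
Demazure operators are surjective. On the choice of ground ring, see
\cite[Section 2]{GJW22} and \cite[Theorem 4.4]{Haz26}. Our $\sH$ is the quotient
of this category by the six-valent vertices. Indeed, killing them turns the
Jones--Wenzl relation into \eqref{H4} and makes the other relations involving
them vacuous (compare \cite[Theorem 2.1]{BDHN25}). For $n=2$, every graph
involving $s_1$ vanishes, and Theorem \ref{span} is the elementary reduction of
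one-colour graphs to trees.

\subsection{The presentation of $\HH$}
We can now state Theorem~A precisely.

\begin{thm}\label{main}
Let $\Bbbk$ be a commutative ring. The $\Bbbk$-algebra $\HH$ has a presentation
with generators
\[
\one_\mu,\quad D^{\mu-p}_\mu,\quad D^\mu_{\mu-p}
\qquad(\mu\in\PP,\ p\in\un\mu)
\]
and the relations below, together with their duals. Throughout, $p\in\un\mu$ and
$\la=\mu-p$, and $p^+,p^1,p^2$ and the cases $\mathrm{(I)},\mathrm{(II)}$ are as
in Lemma \ref{flip}.

\smallskip\noindent\textbf{The idempotent relations:}
\begin{equation}\label{R1}
\one_\mu\one_\nu=\delta_{\mu,\nu}\one_\mu,\qquad
\one_\la D^\la_\mu\one_\mu=D^\la_\mu .
\end{equation}

\noindent\textbf{The self-dual relation:}
\begin{equation}\label{R2}
D^\la_\mu D^\mu_\la=(-1)^{b(p)-1}\sum_{q\in\un\la}
 m_q\,(-1)^{b(q)}D^\la_{\la-q}D^{\la-q}_\la .
\end{equation}
Here $m_q=2$ if $q\in\un\mu\cap\un\la$ is above $p$, or if $q=p^2$ in case
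$\mathrm{(II)}$. The other cups adjacent to $p$ have $m_q=1$, and all remaining
cups have $m_q=0$.

\smallskip\noindent\textbf{The commuting relations:} if $p,q\in\un\mu$ commute,
then
\begin{equation}\label{R3}
D^{\mu-p-q}_{\mu-p}D^{\mu-p}_\mu=D^{\mu-p-q}_{\mu-q}D^{\mu-q}_\mu,\qquad
D^{\mu-p}_\mu D^\mu_{\mu-q}=D^{\mu-p}_{\mu-p-q}D^{\mu-p-q}_{\mu-q}.
\end{equation}

\noindent\textbf{The (doubly) non-commuting relations:} if $p^+$ is a cup, then
\begin{equation}\label{R4}
D^{\mu-p^+}_\mu D^\mu_\la=D^{\mu-p^+}_{\la-t}D^{\la-t}_\la
\end{equation}
for $t\in\{p^1,p^2\}$ in case $\mathrm{(I)}$, and for $t=p^2$ in case
$\mathrm{(II)}$.

\smallskip\noindent\textbf{The adjacency relation:} if $t\in\un\la$ is adjacent
to $p$, then
\begin{equation}\label{R5}
D^{\la-t}_\la D^\la_\mu=
\begin{cases}
(-1)^{b(u)-b(t)}D^{\la-t}_{\mu-u}D^{\mu-u}_\mu
 &\text{if $u=\langle p\cup t\rangle_\mu$ exists,}\\
0&\text{otherwise.}
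\end{cases}
\end{equation}
If $\Bbbk$ is a field, then these generators are the vertices and arrows of the
Ext-quiver.
\end{thm}

\begin{rmk}
These are the relations of \cite[Theorem 5.9]{Mil26a}. Relation \eqref{R2}
combines the two self-dual formulas given there. Relation \eqref{R4} combines
the non-commuting and doubly non-commuting relations, in which our $p,p^+$ are
called $q,p$. In that notation the middle weight is printed as $\mu-p-q^j$. It
should read $\mu-q-q^j$, since $q^j$ is a cup of $\mu-q$.
\end{rmk}

\section{Localisation}\label{S6}

We now write down the localisation of \cite{EW16,LW22} at $z=1$. The functions
$x_\sigma$ take only the values $0,\pm1$, so no denominators appear and the
relations can be checked directly.

\begin{prop}\label{rep}
The algebra $\sH$ acts on the free $\ZZ$-module spanned by all paths along all
words, with $z$ acting as $1$. A graph takes paths along its southern word to
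combinations of paths along its northern word. Each generator changes only the
part of the path that it meets, as follows:
\begin{align*}
\spot^\emptyset_\sigma&:(\beta,\gamma)\mapsto\delta_{\beta,\gamma}\,(\beta),&
\spot^\sigma_\emptyset&:(\beta)\mapsto-x_\sigma(\beta)\,(\beta,\beta),\\
\fork^\sigma_{\sigma\sigma}&:(\beta,\gamma,\eta)\mapsto
 -x_\sigma(\gamma)\,(\beta,\eta),&
\fork^{\sigma\sigma}_\sigma&:(\beta,\eta)\mapsto
 (\beta,\beta,\eta)+(\beta,\sigma\beta,\eta),\\
\braid^{\tau\sigma}_{\sigma\tau}&:(\beta,\gamma,\eta)\mapsto
 (\beta,\beta-\gamma+\eta,\eta).
\end{align*}
\end{prop}

\begin{proof}
Each rule preserves the two outer weights, so generators placed side by side
commute. During consecutive $\sigma$-steps a path stays in a pair
$\{\beta,\sigma\beta\}$, on which $x_\sigma$ takes the values $1$ and $-1$. This
gives the first two relations in \eqref{H1} and their reflections. Both sides of
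the third, and of its reflection, send $(\beta,\gamma,\eta)$ to
\begin{equation}\label{dork}
-x_\sigma(\gamma)\big((\beta,\gamma,\eta)+(\beta,\sigma\gamma,\eta)\big).
\end{equation}
A braid interchanges two steps, and $x_\sigma(\tau\beta)=x_\sigma(\beta)$ for
distinct commuting $\sigma,\tau$. This gives the commutation relations. So the
spots and forks of each colour satisfy the Frobenius algebra axioms and slide
through braids, which implies invariance under isotopy.

In a region with weight $\beta$, the graph $\barb(\tau)$ acts by
$-x_\tau(\beta)$. The graph $\gap(\sigma)$ acts on $(\beta,\beta)$ by
$-x_\sigma(\beta)$ and kills $(\beta,\sigma\beta)$. So \eqref{H2} and \eqref{H3}
hold on stationary steps. On the other steps they are the identities
$x_\sigma(\sigma\beta)=-x_\sigma(\beta)$ and
$x_\tau(\sigma\beta)=x_\tau(\beta)+x_\sigma(\beta)$.

For \eqref{H4}, let $(\beta,\gamma,\gamma',\eta)$ be part of a path along
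$\sigma\tau\sigma$. The numbers $x_\sigma(\gamma)$ and $x_\tau(\gamma)$ are
non-zero, and they are opposite because $\alpha_\sigma+\alpha_\tau$ is a root.
Hence $x_\sigma(\tau\gamma)=x_\tau(\sigma\gamma)=0$. It follows that
$\gamma'=\gamma$, and that $\spot^\tau_\emptyset$ kills the second term of
\eqref{dork}. So the right-hand side of \eqref{H4} acts by
$-x_\sigma(\gamma)x_\tau(\gamma)=1$. Finally, \eqref{H5} holds because
$x_\sigma(\emptyset)=-\delta_{\sigma,s_0}$.
\end{proof}

The action preserves endpoints. By Lemma \ref{paths}, an element
$D\in\one_\nu\tH\one_\mu$ therefore sends the path to
$\gamma\in O(\mu)\cap O(\nu)$ along the word for $\mu$ to a multiple of the path
to $\gamma$ along the word for $\nu$. We call this multiple $D(\gamma)$, and put
$D(\gamma)=0$ for all other $\gamma\in\PP$. When the words match, we have
\[
(DD')(\gamma)=D(\gamma)D'(\gamma).
\]

\begin{lem}\label{leaf}
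Let $\la\in O(\mu)$. The functions of $D^\la_\mu$ and $D^\mu_\la$ have the same
support $T$, and $\la\in T\subseteq O(\mu)\cap O(\la)$. For $\gamma\in T$,
\[
D^\la_\mu(\gamma)=\prod_{k:\ \epsilon^-_k(\la)=-1}\epsilon_k^-(\gamma),
\qquad
D^\mu_\la(\gamma)=\prod_{k:\ \epsilon^+_k(\la)=-1}
 \big(-\epsilon_k^+(\gamma)\big).
\]
\end{lem}

\begin{proof}
The graph $D^\la_\mu$ is built from braids, $\spot^\emptyset_\sigma$ and
$\fork^\sigma_{\sigma\sigma}$. Each of these sends a path either to zero or, up
to sign, to a single path. So $T$ consists of those $\gamma$ whose path
$(\gamma_0,\dots,\gamma_m)$ survives to the top, and such a path labels the
regions of the graph by weights. As $D_{k-1}$ preserves endpoints, a fork added
at step $k$ has $\gamma_{k-1}$ between its legs, and a spot added at step $k$
lies in a region labelled $\gamma_k$. This fork contributes
$\epsilon^-_k(\gamma)$, while spots and braids contribute $1$.

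The matrices of a generator and of its dual have their non-zero entries in
transposed positions. So $D^\mu_\la(\gamma)=0$ for $\gamma\notin T$, and for
$\gamma\in T$ only the reflected labelling contributes. Now a spot from step $k$
contributes $-\epsilon^+_k(\gamma)$, while forks and braids contribute $1$.

It remains to see that the path $(\la_0,\dots,\la_m)$ survives. Suppose that it
survives $D_{k-1}$. Its image is then the path to $\la_{k-1}$ along a reduced
word for $\la_{k-1}$, which has no stationary steps. So after the fork of step
$k$, if there is one, the last step starts at the shorter of
$\la_k,\sigma_k\la_k$ and ends at $\la_k$. A spot is applied only when $\la_k$
is the shorter one. The step is then stationary and is not killed.
\end{proof}

\begin{cor}\label{faithful}
The elements in Theorem \ref{span} form a $\ZZ[z]$-basis of
$\one_\mu\tH\one_\nu$. Two elements of $\one_\mu\tH\one_\nu$ of the same degree
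are equal if their functions are equal. If $\mu\neq\nu$ and the degree is $2$,
it suffices that they take the same non-zero value at one weight.
\end{cor}

\begin{proof}
By Lemma \ref{leaf}, the function of $D^\mu_\la D^\la_\nu$ is $\pm1$ at $\la$
and vanishes at all $\gamma>\la$. These functions are therefore linearly
independent. A homogeneous element has the form
$\sum_\la c_\la z^{a_\la}D^\mu_\la D^\la_\nu$ with $c_\la\in\ZZ$, and its
function vanishes only if every $c_\la$ does. This proves the first two claims.
If $\mu\neq\nu$, then the degree $2$ part has rank at most one by Lemma
\ref{unique}, which proves the third.
\end{proof}

We can now prove Theorem~B.

\begin{thm}\label{values}
Let $p\in\un\mu$ and $\la=\mu-p$. For every $\gamma\in O(\mu)\cap O(\la)$,
\[
D^\la_\mu(\gamma)=x_p(\gamma)^{b(p)-1},\qquad
D^\mu_\la(\gamma)=\big(-x_p(\gamma)\big)^{b(p)}.
\]
\end{thm}

\begin{proof}
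By Lemma \ref{paths}, the signs which equal $-1$ at $\la$ are $b(p)-1$ entry
signs and $b(p)$ exit signs, and each of them is the function $x_p$. So Lemma
\ref{leaf} gives both formulas on $T$. We must show that
$T=O(\mu)\cap O(\la)$. By Lemma \ref{common}, it is enough to show that $T$
contains at least half of the cube $O(\mu)$.

The degree $2$ part of $\one_\mu\tH\one_\mu$ has rank $1+|\un\mu|$, with basis
$z\one_\mu$ and $D^\mu_{\mu-q}D^{\mu-q}_\mu$ for $q\in\un\mu$. It contains
$z\one_\mu$ and $\one_\mu\otimes\barb(\sigma)$, whose functions on $O(\mu)$ are
$1$ and $-x_\sigma$. Every cup is a sum of simple roots, so we obtain the
$1+|\un\mu|$ independent functions $1$ and $x_q$ for $q\in\un\mu$. Comparing
ranks, we see that every element of degree $2$ gives an affine function of the
coordinates $x_q$.

In particular, $T$ is the support of the non-zero affine function
$D^\mu_\la D^\la_\mu$. Either this function is constant, or some $x_q$ has
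non-zero coefficient. In the second case it cannot vanish at both ends of an
edge in direction $q$. In both cases $T$ contains at least half of the cube.
\end{proof}

\section{Proof of the presentation}\label{S7}

We check the relations in $\tH$ using Corollary \ref{faithful} and Theorem
\ref{values}, and then set $z=0$. Relations \eqref{R1} hold by construction. As
before, $p\in\un\mu$ and $\la=\mu-p$.

\medskip\noindent\textbf{Proof of the self-dual relation.}
The product of the two functions in Theorem \ref{values} is $(-1)^{b(p)}x_p$ on
$O(\mu)\cap O(\la)$ and zero elsewhere. By Lemma \ref{common}, this says that
\begin{align}
(-1)^{b(p)}D^\mu_\la D^\la_\mu&=\tfrac12(x_p-x_{p^+})
 &&\text{on }O(\mu),\label{down}\\
(-1)^{b(p)-1}D^\la_\mu D^\mu_\la&=\tfrac12(x_{p^1}+x_{p^2})
 &&\text{on }O(\la).\label{up}
\end{align}
For $q\in\un\la$ put $E_q=(-1)^{b(q)}D^\la_{\la-q}D^{\la-q}_\la$. Applying
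\eqref{down} to $q$ gives $E_q=\frac12(x_q-x_{q^+})$ on $O(\la)$.

Let $t\in\Arc(\la)$. The cups in the chain $t,t^+,t^{++},\dots$ form an initial
segment, and the next arc $q$ has $x_q=1$. So the sum of $E_q$ over these cups
telescopes to $\frac12(x_t-1)$. By Lemma \ref{flip}(c), a cup $q$ lies in
exactly $m_q$ of the two chains starting at $p^1$ and $p^2$. Adding the two sums
and comparing with \eqref{up}, we obtain
\[
(-1)^{b(p)-1}D^\la_\mu D^\mu_\la=z\one_\la+\sum_{q\in\un\la}m_qE_q
\]
in $\tH$. At $z=0$ this is \eqref{R2}.

\medskip\noindent\textbf{Proof of the commuting relations.}
The weight $\mu-p-q$ orients all four cup diagrams in \eqref{R3}. The value of a
generator at this weight is a sign which depends only on its cup and on whether
that cup is added or subtracted. So in each relation the two sides take the same
non-zero value.

\medskip\noindent\textbf{Proof of the (doubly) non-commuting and adjacency
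relations.}
Let $t$ be a cup adjacent to $p$, and write $\{t,t'\}=\{p^1,p^2\}$. Suppose
first that $u=\langle p\cup t\rangle_\mu$ exists, so that $u=p^+$. By Definition
\ref{adj}, this is exactly the situation of \eqref{R4}. The cup $t'$ is not the
parent of $t$, so it is a cup of $\la-t$. By Lemma \ref{flip}(a),
\[
\kappa:=\mu-u=\la-t-t'.
\]
This weight orients the cup diagrams of $\mu$, $\la$, $\la-t$ and $\kappa$. At
$\kappa$ we have $x_p=1$ and $x_u=x_t=x_{t'}=-1$. Hence
\begin{align*}
(D^\kappa_\mu D^\mu_\la)(\kappa)&=(-1)^{b(u)-1+b(p)},&
(D^\kappa_{\la-t}D^{\la-t}_\la)(\kappa)&=(-1)^{b(t)+b(t')},\\
(D^{\la-t}_\la D^\la_\mu)(\kappa)&=(-1)^{b(t)-1},&
(D^{\la-t}_\kappa D^\kappa_\mu)(\kappa)&=(-1)^{b(u)-1}.
\end{align*}
The two values in the first row agree by Lemma \ref{flip}(a), which proves
\eqref{R4}. The second row proves the first case of \eqref{R5}.

Now suppose that $\langle p\cup t\rangle_\mu$ does not exist. Then $t=p^1$,
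because $p^2$ has the same right end as $p^+$. In case (II) we have $t^+=p^2$.
In case (I) the arc $p^+$ is not a cup, so neither $p^2$ nor $t^+=p^{++}$ is a
cup. In both cases $x_{t^+}=x_{p^2}$ on $O(\la)$. By Lemma \ref{common}, we have
$x_t=x_{p^2}$ on $O(\la)\cap O(\mu)$, whereas $x_t=-x_{t^+}$ on
$O(\la)\cap O(\la-t)$. These sets are therefore disjoint, and
$D^{\la-t}_\la D^\la_\mu=0$.

\medskip\noindent\textbf{Generation.}
A \textsf{walk} is a sequence of weights $\mu_0,\dots,\mu_k$ in which, of any
two consecutive terms, the smaller is obtained by flipping a cup of the larger.
Its monomial is $D^{\mu_k}_{\mu_{k-1}}\cdots D^{\mu_1}_{\mu_0}\one_{\mu_0}$. A
descending walk, with $\mu_j=\mu_{j-1}-p_j$, is \textsf{standard} if
$p_1,\dots,p_k$ are cups of $\mu_0$ with decreasing right ends. A flip destroys
only the flipped cup and its parent, and the parent ends further to the right.
So for each $\gamma\in O(\mu)$ there is exactly one standard walk from $\mu$ to
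$\gamma$. Let $M^\gamma_\mu$ be its monomial. (This order of flips is the one
used in \cite[Section 5]{Mil26a}.)

The element $M^\gamma_\mu\in\tH$ has the same degree as $D^\gamma_\mu$, so
\[
M^\gamma_\mu=c\,D^\gamma_\mu
 +\sum_{\beta<\gamma}c_\beta D^\gamma_\beta D^\beta_\mu
\qquad(c\in\ZZ,\ c_\beta\in\ZZ[z]).
\]
As $\gamma$ orients every diagram on the walk, Theorem \ref{values} gives
$M^\gamma_\mu(\gamma)=\pm1$. Evaluating at $\gamma$ shows that $c=\pm1$. By
duality and induction on $\gamma$, every light leaf and its dual lie in the
subalgebra generated by the elements in Theorem \ref{main}. These elements
therefore generate $\tH$, and hence $\HH$.

\medskip\noindent\textbf{Completeness of relations.}
Let $A$ be the $\Bbbk$-algebra defined by the presentation, with identity
$\sum_\mu\one_\mu$. We have constructed a surjection $A\to\HH$. We claim that
$A$ is spanned by the monomials
\begin{equation}\label{normal}
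(M^\gamma_\mu)^*M^\gamma_\nu\qquad
(\mu,\nu\in\PP,\ \gamma\in O(\mu)\cap O(\nu)).
\end{equation}
By Corollary \ref{faithful}, their number is the rank of the free $\Bbbk$-module
$\HH$, so the claim implies that the surjection is an isomorphism.

By \eqref{R1}, the monomials of walks span $A$. Call one walk \textsf{lower}
than another if it has fewer visits to the largest weight which the two visit a
different number of times. This order is well-founded. A walk becomes lower if
we replace some of its terms by weights which are all smaller than the largest
term removed. It suffices to rewrite any walk not of the form \eqref{normal} as
a combination of lower walks.

Suppose that the walk has a peak $\mu-p,\ \mu,\ \mu-q$. Then either $p=q$, or
$p$ and $q$ commute, or one is the parent of the other. Accordingly, we lower
the peak by \eqref{R2}, by the second relation in \eqref{R3}, or by \eqref{R4}
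or its dual.

A walk without peaks descends and then ascends. By duality we may assume that
the descending part is not standard. Choose a shortest non-standard segment
$\mu_0,\dots,\mu_k$ of it, with $\mu_j=\mu_{j-1}-p_j$. Then $k\geq2$ and
\[
p_1,\dots,p_{k-1}\in\un{\mu_0},\qquad p_2,\dots,p_k\in\un{\mu_1},
\]
and the right ends decrease along each of these two lists. By Lemma
\ref{flip}(b) there are two possibilities.

\emph{The cup $p_k$ belongs to $\un{\mu_0}$.} As the segment is not standard,
$k=2$ and $p_2$ ends to the right of $p_1$. So $p_1$ is not the parent of $p_2$.
Nor is $p_2$ the parent of $p_1$, since it survives the flip of $p_1$. The first
relation in \eqref{R3} now replaces $\mu_1$ by $\mu_0-p_2<\mu_1$.

\emph{The cup $p_k$ is adjacent to $p_1$.} If $k>2$, then the right end of $p_k$
is smaller than that of $p_1$. By the table in Lemma \ref{flip}, it is then the
left end of $p_1$, and so $p_2,\dots,p_{k-1}$ lie inside $p_1$. These cups are
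therefore undecorated and lie to the right of $p_k$, so they commute with it.
Using \eqref{R3}, we may thus flip $p_k$ directly after $p_1$, as is already the
case when $k=2$. The later terms of the segment are still smaller than $\mu_1$.
Now \eqref{R5} either gives zero or, up to sign, replaces $\mu_1$ by
$\mu_0-p_1^+<\mu_1$.

In both cases the result is zero or, up to sign, a lower walk. This proves the
claim, and so $A\cong\HH$.

\medskip\noindent\textbf{The Ext-quiver.}
Let $\Bbbk$ be a field. By Corollary \ref{faithful}, the algebra $\HH$ is
finite-dimensional and non-negatively graded, with degree zero part
$\bigoplus_\mu\Bbbk\one_\mu$. So it is basic, and its radical $J$ is the part of
positive degree. As it is generated in degrees $0$ and $1$, the ideal $J^2$ is
the part of degree at least $2$. The elements $D^{\mu-p}_\mu$ and
$D^\mu_{\mu-p}$ therefore give a basis of $J/J^2$, and so they are the arrows of
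the Ext-quiver. This completes the proof of Theorem \ref{main}. \qed

\end{document}
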